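\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Ehrhart Roots of Complete Bipartite and Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higashitani, Kummer and Micha{\l}ek proved that for $a\le 3$ the Ehrhart polynomial of the symmetric edge polytope of $K_{a,b}$ has all its roots on the line $\re x=-\frac12$. They conjectured the same for every complete multipartite graph. We prove it for all complete bipartite graphs, and we show that the general conjecture is false.
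\end{abstract}

\maketitle

\section{Introduction}

This article is about the roots of a polynomial attached to a graph. A graph $G$ determines a reflexive polytope $P_G$, its \emph{symmetric edge polytope} \cite{MHNOH}. The roots of the Ehrhart polynomial $H_G$ of $P_G$ are symmetric about the line $R=\{x\in\mathbb C:\re x=-\frac12\}$, and one asks when they all lie on $R$.

For trees they do, by results of Kirschenhofer, Peth\H{o} and Tichy \cite{KPT} and of Bump, Choi, Kurlberg and Vaaler \cite{BCKV}; see also \cite{RV}. Higashitani, Kummer and Micha{\l}ek \cite{HKM} used interlacing polynomials to treat complete graphs, $K_{2,n}$ and $K_{3,n}$. They conjectured that the roots lie on $R$ for all complete multipartite graphs \cite[Conj.~4.10]{HKM}. Later, Higashitani, Jochemko and Micha{\l}ek \cite{HJM} found the Ehrhart series of every $K_{a,b}$ and showed that its numerator is real-rooted, which is a different property. K\"olbl \cite{Ko} proved that the roots lie on $R$ for $K_{1,1,n}$, $K_{1,2,n}$ and $K_{1,1,1,n}$, and gave evidence that the interlacing method may not suffice in general. To our knowledge the family $K_{4,n}$ has remained open.

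Our main results are the following.
\begin{itemize}
\item For \emph{every} complete bipartite graph, the roots of the Ehrhart polynomial are simple and lie on $R$ (Theorem \ref{thm:main}).
\item The conjecture fails for the graph $K_{2,\dots,2}$ with ten parts (Example \ref{ex:ten}).
\item For each $\eps>0$, the Ehrhart polynomial of $K_{2,\dots,2}$ has a root of real part greater than $-\eps$ once the number of parts is large enough (Theorem \ref{thm:far}).
\end{itemize}
The conjecture has a second part, on interlacing along $R$. Our examples refute it too, but we do not decide it for bipartite graphs.

The proof of the first result does not use induction on the graph. It has three steps.
\begin{enumerate}
\item Write the Ehrhart polynomial as an average of a one-parameter family of polynomials.
\item Find recursive relations for the Legendre coefficients of this family and for its moments.
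\item Use them to determine the sign of the Ehrhart polynomial at enough points of $R$. The Legendre coefficients serve near the real axis, and the moments away from it.
\end{enumerate}
The first step rests on the formula of \cite{HJM}. We also borrow several classical devices: the argument count behind the Hermite--Biehler theorem, Schur's algorithm, Sonin's monotone quadratic forms, and summation by parts in the style of Enestr\"om, Kakeya and P\'olya \cite{Po}. The proof requires a short list of explicit numerical evaluations, which are collected in the Appendix.

\section{Preliminaries}

\subsection{Polytopes and their polynomials}
The polytope $P_G$ is the convex hull of the vectors $\pm(e_v-e_w)$, where $vw$ runs over the edges of $G$, and $H_G(n)$ is the number of lattice points in $nP_G$. For $G=K_{a,b}$ we write $H_{a,b}$. Throughout,
\[
z=x+\tfrac12,\qquad M=x+1,\qquad N=a+b,\qquad m=\frac{ab}{N},\qquad \delta=\frac{b-a}{N}.
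\]
Points of $R$ are written $z=\ii y$ with $y$ real.

\begin{thm}[{\cite[Thm.~4.1]{HJM}}]\label{thm:HJM}
For $a,b\ge1$,
\[
\sum_{n\ge0}H_{a,b}(n)t^n=\frac1{(1-t)^{N}}\sum_j\binom{2j}{j}\binom{a-1}{j}\binom{b-1}{j}t^j(1+t)^{N-1-2j}.
\]
\end{thm}

Let $\lambda_k=4^{-k}\binom{2k}{k}$. These are the Taylor coefficients of $(1-v)^{-1/2}$, and also the moments of the measure $d\sigma=dv/(\pi\sqrt{v(1-v)})$ on $[0,1]$. The sequences $k\lambda_k^2$ and $(k+\frac14)\lambda_k^2$ increase to $1/\pi$, while $(k+\frac12)\lambda_k^2$ decreases to $1/\pi$. By the beta integral,
\[
\Lambda(z):=\sum_{k\ge0}\frac{z\lambda_k}{k+z}=\frac{\sqrt\pi\,\Gamma(1+z)}{\Gamma(\frac12+z)}.
\]
For $y>0$ we have
\begin{equation}\label{eq:Lambda}
|\Lambda(\ii y)|^2=\pi y\coth\pi y,\qquad 0<\arg\Lambda(\ii y)<\frac\pi4 .
\end{equation}
Indeed, the argument equals
$\int_0^\infty\frac{\sin 2yt}{t(1+e^t)}\,dt=\frac\pi4-\int_0^\infty\frac{\tanh(t/2)}{2t}\sin 2yt\,dt$,
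and both integrals are sine transforms of positive decreasing functions.

\subsection{Cross polytopes}
Let $C_k$ be the Ehrhart polynomial of the $k$-dimensional cross polytope, let $C_{-1}=0$, and put $u=\frac{1+t}{1-t}$. Then $C_k(x)=\sum_l2^l\binom kl\binom xl$, and
\begin{gather*}
\sum_nC_k(n)t^n=\frac{u^k}{1-t},\qquad \sum_kC_k(x)w^k=\frac{(1+w)^x}{(1-w)^{x+1}},\\
(k+1)C_{k+1}=2zC_k+kC_{k-1};
\end{gather*}
cf.~\cite[Ex.~3.3]{HKM}. Let $\cL$ be the linear map with $\cL(u^k)=C_k$. The recurrence says that
\begin{equation}\label{eq:mult}
2z\,\cL(f)=\cL\big((u^2-1)f'+uf\big).
\end{equation}
On $R$ we have $C_k=\ii^kc_k(y)$, where the real polynomials $c_k$ satisfy
$(k+1)c_{k+1}=2yc_k-kc_{k-1}$. We set
\[
\zeta_n=c_{n-1}+\ii c_n,\qquad T_k=(k+\tfrac32)c_{k+1}^2+(k+\tfrac12)c_k^2-2yc_kc_{k+1}.
\]

\begin{lem}\label{lem:sonin}
Let $y\ge0$.
\begin{enumerate}
\item The sequence $T_k$ is nondecreasing, and $2c_k^2\le T_k$ for $k\ge3$.
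\item If $y<b\le l$ and $t\ge0$, then $(c_l-tc_{l-1})^2\le(1+t^2)\frac{b}{b-y}|\zeta_b|^2$.
\item If $1\le k\le y$, then $0<c_{k-1}\le\frac{k}{2y-k}c_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_k=k(c_{k-1}^2+c_k^2)-2yc_{k-1}c_k=kc_k^2-(k+1)c_{k-1}c_{k+1}$. The recurrence gives
\begin{gather*}
T_k-T_{k-1}=\tfrac12(c_{k+1}+c_{k-1})^2,\qquad (k+1)U_{k+1}-kU_k=(2k+1)c_k^2,\\
T_k=\tfrac{5k+1}{2k+2}c_k^2+\tfrac{k-1}{k+1}U_k-c_{k-1}c_{k+1}+\tfrac12c_{k+1}^2 .
\end{gather*}
The second identity implies $U_k\ge c_{k-1}^2$, and (1) follows.

For $l>y$ put $W_l=lU_l/(l^2-y^2)$. Then
\[
W_l=c_l^2+\frac{(lc_{l-1}-yc_l)^2}{l^2-y^2}\ \ge\ c_l^2+\frac{(lc_{l-1}-yc_l)^2}{(l+1)^2-y^2}=W_{l+1},
\]
and $W_b\le\frac b{b-y}|\zeta_b|^2$. By Cauchy--Schwarz, $(c_l-tc_{l-1})^2\le(1+t^2-2ty/l)W_l$. This gives (2). Claim (3) follows by induction on $k$.
\end{proof}

\section{Recursive relations for complete bipartite graphs}

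Define
\[
\varphi_j=\binom{a-1}{j}\binom{b-1}{j}u^{N-2-2j}(u^2-1)^j,\qquad Q_v=\sum_jv^j\varphi_j,\qquad E_v=\cL\big((1+u)Q_v\big).
\]
We add superscripts $a,b$ when these vary. As $u^2-1=4t/(1-t)^2$, Theorem \ref{thm:HJM} reads
\begin{equation}\label{eq:average}
H_{a,b}=\int_0^1\cL(uQ_v)\,d\sigma(v).
\end{equation}
On $R$ we write
\[
H_{a,b}=\ii^{N-1}h(y),\qquad X=\zeta_a\zeta_b,\qquad X'=\overline{\zeta_a}\,\zeta_b .
\]
Here $h$ is a real polynomial of degree $N-1$. It is even or odd, and its leading coefficient is positive.

\subsection{Legendre coefficients}
Let $P_j$ be the Legendre polynomials, and put
\[
F_j^{(n)}=\frac{2^jj!}{(2j+1)!}\binom{n-1}{j}\,{}_2F_1(j+1-n,\,j+1-M;\,2j+2;\,2)
\]
for $j<n$, and $F^{(n)}_j=0$ for $j\ge n$.

\begin{prop}\label{prop:legendre}
We have $\cL(Q_1)=C_{a-1}C_{b-1}$ and $C_{n-1}+C_n=2MF_0^{(n)}$. Moreover,
\[
E_v=2M\sum_j(2j+1)P_j(2v-1)F_j^{(a)}F_j^{(b)}\prod_{l=1}^j(M^2-l^2).
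\]
\end{prop}

\begin{proof}
It suffices to treat integers $x\ge0$. Take orthogonal projections $\Pi,\Pi'$ of rank one on $\mathbb C^2$ with $\tr\Pi\Pi'=v$. They act as derivations $\mathsf n,\mathsf n'$ on $\operatorname{Sym}^x\mathbb C^2$, each with eigenvalues $0,\dots,x$. We have
\begin{align*}
\sum_{x,k,l}t^xw_1^kw_2^l\tr\big(C_k(\mathsf n)C_l(\mathsf n')\big)
&=\frac{\det\big(1-t(1+\frac{2w_1}{1-w_1}\Pi)(1+\frac{2w_2}{1-w_2}\Pi')\big)^{-1}}{(1-w_1)(1-w_2)}\\
&=\frac{(1-t)^{-2}}{(1-uw_1)(1-uw_2)-v(u^2-1)w_1w_2}.
\end{align*}
The coefficient of $w_1^{a-1}w_2^{b-1}$ is $Q_v/(1-t)^2$. Since $1+u=2/(1-t)$, we get $E_v(x)=2\tr(C_{a-1}(\mathsf n)C_{b-1}(\mathsf n'))$. For $v=1$ the trace is $\sum_{k\le x}C_{a-1}(k)C_{b-1}(k)$, which gives the formula for $\cL(Q_1)$.

The discrete Chebyshev polynomials $t_j(k)=j!\,\Delta^j\big[\binom kj\binom{k-M}j\big]$ are orthogonal on $\{0,\dots,x\}$, with squared norm $\frac{M}{2j+1}\prod_{l=1}^j(M^2-l^2)$ \cite[\S2.8]{Sz}. Summation by parts gives $\sum_k\binom kl t_j(k)=j!\binom lj\binom{M+j}{l+j+1}$, and hence
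\[
C_{n-1}(\mathsf n)=\sum_{j\le x}(2j+1)F_j^{(n)}t_j(\mathsf n).
\]
Taking traces gives the formula for $C_{n-1}+C_n$.

Under $SU(2)$, the space $\operatorname{End}(\operatorname{Sym}^x\mathbb C^2)$ is the orthogonal sum of the irreducible representations of spins $0,\dots,x$. Polynomials of degree at most $j$ in $\mathsf n$ lie in the spins at most $j$. So $t_j(\mathsf n)$ is the vector of weight zero in spin $j$, whose spherical function is $P_j$. Thus $\tr(t_j(\mathsf n)t_l(\mathsf n'))$ is zero for $j\ne l$ and equals $P_j(2v-1)\tr t_j(\mathsf n)^2$ for $j=l$. The expansion follows.
\end{proof}

Fix $n\ge1$ and assume $\re z\ge0$, so that $\kappa_j=\frac{M-j-1}{M+j}$ has modulus at most one. Define $\eps_n,\dots,\eps_1$ and $r_n,\dots,r_1$ by
\begin{equation}\label{eq:schur}
\eps_n=-1,\qquad \frac{j+n\eps_j}{n+j\eps_j}=\kappa_j\eps_{j+1}\quad(j<n),\qquad r_j=\frac{n+j\eps_j}{n+j}.
\end{equation}
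Then $|\eps_j|\le1$, with equality on $R$. Also $(n-j)/r_j=n-j\kappa_j\eps_{j+1}$ for $j<n$.

\begin{lem}\label{lem:schur}
If $\re z\ge0$, then $F_0^{(n)}\ne0$, and for $j\le n$
\[
\rho_j^{(n)}:=(M+1)\cdots(M+j)\,F_j^{(n)}/F_0^{(n)}=r_1\cdots r_j .
\]
\end{lem}

\begin{proof}
We use the contiguous relation
\begin{multline*}
{}_2F_1(\alpha-1,\beta-1;\gamma-2;w)=\Big(1-\tfrac{\gamma(\alpha+\beta-1)-2\alpha\beta}{\gamma(\gamma-2)}w\Big){}_2F_1(\alpha,\beta;\gamma;w)\\
-\tfrac{\alpha\beta(\gamma-\alpha)(\gamma-\beta)}{\gamma^2(\gamma^2-1)}w^2\,{}_2F_1(\alpha+1,\beta+1;\gamma+2;w).
\end{multline*}
For $1\le j<n$ it gives
\[
(j+1)(n-j)F_{j-1}=(2j+1)MnF_j-j(n+j+1)\big(M^2-(j+1)^2\big)F_{j+1}.
\]
If $(M+j+1)F_{j+1}=r_{j+1}F_j$, this becomes $(n-j)F_{j-1}=(M+j)(n-j\kappa_j\eps_{j+1})F_j$, that is, $(M+j)F_j=r_jF_{j-1}$. Now $F_n=r_n=0$ and $F_{n-1}$ is a positive constant, so downward induction proves both claims.
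\end{proof}

In particular $X$ has no real zeros. Put
\[
\Omega_j=\rho_j^{(a)}\rho_j^{(b)},\qquad \beta_j(w)=\prod_{l=0}^{j-1}\frac{l+\frac12-w}{l+\frac12+w},\qquad \beta_j=\beta_j(z).
\]
On $R$ we have $|\beta_j|=1$, and Proposition \ref{prop:legendre} takes the form
\begin{equation}\label{eq:Ev}
2\,\ii^{2-N}E_v=X\sum_j(2j+1)P_j(1-2v)\frac{\beta_j\Omega_j}{M+j}.
\end{equation}
We shall integrate this using the classical formulas
\begin{equation}\label{eq:integrals}
\int_0^1v^{w-\frac12}P_j(1-2v)\,dv=\frac{\beta_j(w)}{j+\frac12+w},\qquad
\int_0^1P_j(1-2v)\,d\sigma=\begin{cases}\lambda_{j/2}^2,&j\text{ even},\\0,&j\text{ odd}.\end{cases}
\end{equation}

\begin{cor}\label{cor:twostep}
Let $z=\ii y$, $\frac1\mu=\frac1{a+1/2}+\frac1{b+1/2}$ and $\eta_k=\frac{|M|}{|M+2k-1|}$. Then $\Omega_{2k}=s_1\cdots s_k$, where $s_k=0$ for large $k$ and
\[
|s_k-(1-e_k)|\le\eta_ke_k\quad\text{for some $e_k$ with}\quad 1-e^{-(4k-1)/\mu}\le e_k\le\min\Big(1,\frac{4k-1}\mu\Big).
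\]
\end{cor}

\begin{proof}
Let $j=2k-1$. If $j<n$, then \eqref{eq:schur} gives
\[
r_jr_{j+1}=\frac{n-j}{n+j+1}\Big(1+\frac{(2j+1)M}{M+j}\cdot\frac{\eps_{j+1}}{n-j\kappa_j\eps_{j+1}}\Big).
\]
So $s^{(n)}=r_jr_{j+1}$ lies within $\eta_ke^{(n)}$ of $1-e^{(n)}$, where $e^{(n)}=\frac{2j+1}{n+j+1}$. If $j\ge n$, take $s^{(n)}=0$ and $e^{(n)}=1$. In both cases $1-t\le1-e^{(n)}\le\exp(-t)$ with $t=\frac{4k-1}{n+1/2}$. Now set $s_k=s^{(a)}s^{(b)}$ and $1-e_k=(1-e^{(a)})(1-e^{(b)})$, and use $\eta_k\le1$.
\end{proof}

\subsection{Moments}
From now until the end of Section \ref{sec:roots}, let $z=\ii y$. For $\nu>0$ define real numbers $p_\nu,q_\nu$ by
\[
q_\nu+\ii p_\nu=\ii^{2-N}\int_0^1v^{\nu-1}E_v\,dv .
\]
By \eqref{eq:average},
\begin{equation}\label{eq:hsum}
\pi h=\sum_{k\ge0}\lambda_k\,p_{k+1/2}.
\end{equation}

\begin{prop}\label{prop:moments}
Let $\Theta_\nu=(\nu+a)(\nu+b)$. Then
\begin{align*}
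&\Theta_\nu\big((2\nu+1)p_{\nu+1}+2yq_{\nu+1}\big)-\nu^2(N+2\nu)p_\nu
=N\im\big(mX+\tfrac\nu2(X+\delta X')\big),\\
&\Theta_\nu\big((2\nu+1)q_{\nu+1}-2yp_{\nu+1}\big)-\nu^2\big((N+2\nu-1)q_\nu-2yp_\nu\big)
=N\re\big(mX+\tfrac\nu2(X+X')\big).
\end{align*}
\end{prop}

\begin{proof}
Write $\cL(\varphi_j)=\ii^{N-2}q^{[j]}$ and $\cL(u\varphi_j)=\ii^{N-1}p^{[j]}$. Then $p_\nu=\sum_jp^{[j]}/(\nu+j)$, and likewise for $q_\nu$. From \eqref{eq:mult} and $j^2u^2\varphi_j=(a-j)(b-j)(u^2-1)\varphi_{j-1}$ we get
\begin{align*}
(a-j)(b-j)\big(2yq^{[j-1]}-(2j-1)p^{[j-1]}\big)&=j^2(N-2j)p^{[j]},\\
(a-j)(b-j)\big(2yp^{[j-1]}+(2j-1)q^{[j-1]}\big)&=j^2\big(2yp^{[j]}-(N-1-2j)q^{[j]}\big).
\end{align*}
These say that the two left sides in the statement have no pole at $\nu=-j$. Letting $\nu\to\infty$, we see that they are affine functions of $\nu$, with slopes $\sum_j((N-1)p^{[j]}+2yq^{[j]})$ and $N\sum_jq^{[j]}$.

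The second slope is $Nc_{a-1}c_{b-1}$, by Proposition \ref{prop:legendre}. For the first, \eqref{eq:mult} gives
\[
(N-1)\cL(uQ_1)=2z\cL(Q_1)+(a-1)\cL(Q_1^{a-1,b})+(b-1)\cL(Q_1^{a,b-1}),
\]
so this slope is $ac_ac_{b-1}+bc_{a-1}c_b$. Both agree with the right sides. The values at $\nu=0$ agree because \eqref{eq:Ev} gives $(1+2\ii y)(q_1+\ii p_1)=X$.
\end{proof}

We eliminate all moments but the first from \eqref{eq:hsum} by solving the adjoint recursion. The key point is that its solution is nonnegative. Assume from now on that $4\le a\le b$, so that $m\ge2$. Fix $y>0$ and an integer $K\ge8$. With the index $k$ we always associate $\nu=k-\frac12$. Set
\[
(f_K,g_K)=\frac{y\lambda_K}{(K-\frac12+m)(K^2+y^2)}\,(K,y),
\]
and define $f_k,g_k$ for $k=K-1,\dots,1$ by
\begin{equation}\label{eq:adjoint}
\begin{aligned}
\Theta_\nu(kf_k+yg_k)&=yN\lambda_k+(\nu+1)^2\big((\tfrac N2+\nu+1)f_{k+1}+yg_{k+1}\big),\\
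\Theta_\nu(kg_k-yf_k)&=(\nu+1)^2(\tfrac N2+k)g_{k+1}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:positive}
For $1\le k\le K$,
\[
0\le yf_k\le kg_k,\qquad \frac{y\lambda_k}{\nu+m}\le kf_k+yg_k\le\frac{2y\lambda_k}{\nu+2m-1}.
\]
In particular,
\begin{equation}\label{eq:fg}
g_k\ge\frac{y^2\lambda_k}{(k^2+y^2)(\nu+m)},\qquad f_k\le\frac{2ky\lambda_k}{(k^2+y^2)(\nu+2m-1)}.
\end{equation}
\end{lem}

\begin{proof}
The claim holds for $k=K$. Assume it for $k+1$. Then $yf_k\le kg_k$ is immediate. Solving \eqref{eq:adjoint} for $f_k$ gives
\[
\Theta_\nu(k^2+y^2)f_k\ge yN\big(k\lambda_k-\tfrac12(\nu+1)^2g_{k+1}\big)
\ge yN\lambda_k\Big(k-\frac{(k+\frac12)^3}{(k+1)(k+2m-\frac12)}\Big)\ge0 .
\]
For $w_k=(kf_k+yg_k)/(y\lambda_k)$, the first equation of \eqref{eq:adjoint} yields
\[
N+\frac{(\nu+1)^3}{\nu+\frac32}\,w_{k+1}\le\big(\nu^2+N(\nu+m)\big)w_k\le N+\frac{(\nu+1)^3(\frac N2+\nu+1)}{(\nu+\frac32)^2}\,w_{k+1}.
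\]
The left side is at least $N+\nu^2/(\nu+m)$, which gives the lower bound on $w_k$. For the upper bound put $l=2m-1$, and use
\[
\frac{(\nu+1)^3}{(\nu+\frac32)^2}\le\nu+\tfrac12,\qquad \frac{(\nu+1)^4}{(\nu+\frac32)^2}\le\nu^2+\nu+\tfrac34 .
\]
After clearing denominators, $w_k\le2/(\nu+l)$ follows from
$N(\frac32\nu+1+\frac l2)\ge2\nu l+\frac32(\nu+l)$. This holds since $N\ge4m=2l+2$.
\end{proof}

By \eqref{eq:Ev}, \eqref{eq:integrals} and $2z\beta_j/(M+j)=\beta_j-\beta_{j+1}$, the first moment satisfies
\begin{equation}\label{eq:D}
2\ii y(q_{1/2}+\ii p_{1/2})=X(1-D),\qquad D=\sum_{j=1}^a\beta_j(\Omega_{j-1}-\Omega_j).
\end{equation}
Define, with sums over $1\le k\le K$,
\begin{gather*}
A=1+m\sum g_k,\quad B=m\sum f_k,\quad A'=\tfrac12\sum\nu g_k,\quad B'=\tfrac12\sum\nu f_k,\\
\vartheta=\frac{(N+1)f_1+2yg_1}{8yN}.
\end{gather*}

\begin{cor}\label{cor:identity}
Uniformly for $y$ in a compact subset of $(0,\infty)$,
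\begin{multline*}
-2\pi yh=(A+A')\re X-(B+B')\im X+A'\re X'-\delta B'\im X'-\re(DX)\\
+\vartheta\re\big(X(1-D)\big)+\frac{g_1}{8y}\im\big(X(1-D)\big)+O(K^{-1/2}).
\end{multline*}
\end{cor}

\begin{proof}
Multiply the relations of Proposition \ref{prop:moments} by $f_k/N$ and $-g_k/N$, and sum over $1\le k\le K$. By \eqref{eq:adjoint}, the left sides add up to
\[
-2y\vartheta p_{1/2}+\tfrac14g_1q_{1/2}+2y\sum_{k=1}^{K-1}\lambda_kp_{k+1/2}+O(K^{1/2})\,p_{K+1/2}.
\]
Now use $p_\nu=O(1/\nu)$, \eqref{eq:hsum} and \eqref{eq:D}.
\end{proof}

\subsection{The remainder term}
It remains to bound $|D|$ and $V=|\re(DX)|/|X|$. Our first estimate of $V$ is good when $b/a$ is small.

\begin{lem}\label{lem:V1}
We have $|D|\le\sqrt{2m}$ and $V\le(1-\delta^2)^{-1/2}$.
\end{lem}

\begin{proof}
Let $n\in\{a,b\}$ and $d_j=\rho_{j-1}-\rho_j=\frac{j}{n+j}(1-\eps_j)\rho_{j-1}$. Since $|\eps_j|=1$,
\begin{equation}\label{eq:energy}
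|\rho_{j-1}|^2-|\rho_j|^2=\frac nj|d_j|^2,\qquad\text{so}\qquad \sum_{j=1}^n\frac{|d_j|^2}j=\frac1n .
\end{equation}
By Cauchy--Schwarz, $|\Omega_{j-1}-\Omega_j|^2\le\frac jm(|\Omega_{j-1}|^2-|\Omega_j|^2)$. For $j=a$ the factor $\frac jm$ can be replaced by $1$, as $\Omega_a=0$. Applying Cauchy--Schwarz again gives $|D|^2\le1+\frac{a(a-1)}{2m}\le a\le2m$.

Next, $(-1)^j\beta_j\zeta_n^2\rho_{j-1}^2\eps_j$ is positive for $1\le j\le n$. For $j=n$ this holds because $\zeta_n\rho_{n-1}$ is a positive multiple of $\ii^{1-n}M(M+1)\cdots(M+n-1)$. It then holds for all $j$, because the quotient of consecutive terms is $\kappa_j\eps_{j+1}r_j^2/\eps_j=|r_j|^2$. As $(1-\eps_j)^2/\eps_j\le0$, we get $(-1)^j\beta_j\zeta_n^2d_j^2\le0$. Hence $X\beta_jd_j^{(a)}d_j^{(b)}$ is real.

By continuity in $y$ we may assume that no $d_j$ vanishes. Then
\[
\frac{\Omega_{j-1}-\Omega_j}{d_j^{(a)}d_j^{(b)}}=\frac{\rho_{j-1}^{(a)}+\rho_j^{(a)}}{2d_j^{(a)}}+\frac{\rho_{j-1}^{(b)}+\rho_j^{(b)}}{2d_j^{(b)}}
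\]
has real part $N/(2j)$, by \eqref{eq:energy}. Therefore
$V\le\frac N2\sum_j|d_j^{(a)}d_j^{(b)}|/j\le N/(2\sqrt{ab})=(1-\delta^2)^{-1/2}$.
\end{proof}

For large $b/a$ we use an explicit formula.

\begin{lem}\label{lem:explicit}
We have
\[
\re(DX)=\frac{N}{2ab\lambda_a\lambda_b}\sum_{k=0}^{a-1}\lambda_k\lambda_{N-1-k}\,(c_{k+1}c_{N-1-k}-c_kc_{N-k}).
\]
\end{lem}

\begin{proof}
Let $I^{a,b}=\sum_j\varphi_j^{a,b}/(j+\frac12)$, let $0\le k<a$, and let $l=N-1-k$. Comparing terms shows that
\[
(k+\tfrac12)I^{k+1,l+1}=kuI^{k,l+1}+Q_1^{k+1,l+1},\qquad (l+\tfrac12)I^{k+1,l+1}=luI^{k+1,l}+Q_1^{k+1,l+1}.
\]
Put $\alpha_k=k(N-k)\lambda_k\lambda_{N-k}$ and $Y_k=\alpha_k\cL(uI^{k,N-k})$, with $Y_0=0$. Note that $\alpha_k=k(l+\frac12)\lambda_k\lambda_l$ and $\alpha_{k+1}=(k+\frac12)l\lambda_k\lambda_l$. Eliminating $I^{k+1,l+1}$ gives $Y_{k+1}-Y_k=(l-k)\lambda_k\lambda_lC_kC_l$. Moreover,
\[
2z(l-k)C_kC_l=(l+\tfrac12)C_l\big((k+1)C_{k+1}-kC_{k-1}\big)-(k+\tfrac12)C_k\big((l+1)C_{l+1}-lC_{l-1}\big).
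\]
So the expression $2zY_k-\alpha_k(C_{k-1}C_{N-k-1}+C_kC_{N-k})$ changes by $\frac N2\lambda_k\lambda_l(C_{k+1}C_l-C_kC_{l+1})$ when $k$ is raised by one. It vanishes at $k=0$. At $k=a$ it equals $\ii^N\alpha_a\re(DX)$, by \eqref{eq:D}.
\end{proof}

Let $\psi(y)=(\sqrt{1+y^2}+c_2/8)/\sqrt{T_3}$. This function decreases for $y\ge1$; see the Appendix.

\begin{lem}\label{lem:V2}
Suppose that $\xi=a/b\le\frac13$. If $1\le y<b$, then
\begin{equation}\label{eq:V2}
V\le\frac{1+\frac58\xi}{\sqrt{1-y/b}}\cdot\frac{32}{35}\sqrt{1+\frac{|M|}a}\;\big(\psi(y)+0.285\big).
\end{equation}
If $y\ge4$, then $V\le0.67$.
\end{lem}

\begin{proof}
Let $\omega_k=\lambda_k\lambda_{N-1-k}/\lambda_{N-1}$ for $k<a$, and let $\omega_a=0$. This sequence decreases from $\omega_0=1$. Since $N\ge16$, we have $\frac12\le\omega_1\le\frac{15}{29}$, $\omega_1-\omega_2\le\frac18$ and $\omega_2\le\frac{35}{87}<0.285\sqrt2$. By Lemma \ref{lem:explicit},
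\begin{equation}\label{eq:omega}
V|X|=\frac{N\lambda_{N-1}}{b\lambda_b}\cdot\frac1{2a\lambda_a}\,\Big|c_N-\sum_{k=1}^a(\omega_{k-1}-\omega_k)c_kc_{N-k}\Big|.
\end{equation}
The monotonicity properties of $\lambda_k$, together with $a\ge4$, give
\[
\frac1{2a\lambda_a}\le\frac{32}{35\sqrt a},\qquad
\Big(\frac{N\lambda_{N-1}}{b\lambda_b}\Big)^2\le\frac{N^2(b+\frac12)}{b^2(N-\frac12)}\le(1+\xi)^2\frac{8+\xi}{8+7\xi}\le(1+\tfrac58\xi)^2 .
\]

Put $T=(a+|M|)|\zeta_a|^2$. Then $T\ge T_{a-1}\ge T_3$, and $c_k^2\le T/2$ for $3\le k\le a$ by Lemma \ref{lem:sonin}(1). Apply Lemma \ref{lem:sonin}(2) to $c_N-2y(1-\omega_1)c_{N-1}$, and to each $c_{N-k}$ with $k\ge2$. The last factor in \eqref{eq:omega} is then at most
\[
\frac{|\zeta_b|}{\sqrt{1-y/b}}\Big(\sqrt{1+y^2}+\frac{c_2}8+\omega_2\sqrt{T/2}\Big).
\]
This proves \eqref{eq:V2}.

Now let $y\ge4$, so that $\psi(y)<0.061$. If $y\le a$, then \eqref{eq:V2} gives
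\[
V\le\tfrac{29}{24}\sqrt{3/2}\cdot\tfrac{32}{35}\sqrt{2.01}\cdot0.346<0.67 .
\]
If $a\le y\le b/2$, then $c_{a-1}c_a>0$ and we may take $T=(a+\frac12)|\zeta_a|^2$ instead. This gives $V\le\frac{29}{24}\sqrt2\cdot\frac{32}{35}\sqrt{9/8}\cdot0.346<0.6$.

Finally let $y\ge b/2$. Lemma \ref{lem:sonin}(3) gives $0<c_{k-1}\le\frac{3k}{4y}c_k$ for $k\le a$, and the recurrence gives $|c_{b+l}|\le(4y/b)^l|\zeta_b|$. Hence $|c_kc_{N-k}|\le|X|\prod_{k<l\le a}(l/a)$. So \eqref{eq:omega} yields $V\le\frac{29}{24}\cdot\frac{16}{35}(\frac3{32}+\frac3{16}+\frac{15}{29})<0.5$.
\end{proof}

\section{Roots for complete bipartite graphs}\label{sec:roots}

\begin{thm}\label{thm:main}
For all $a,b\ge1$, all roots of $H_{a,b}$ lie on $R$. They are simple.
\end{thm}

We keep the assumption $4\le a\le b$ until the proof of the theorem at the end of this section. The idea is to read off the sign of $h$ from the argument of $X$.

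\begin{df}[admissible angle]
An angle $\gamma\in[0,\frac\pi2]$ is \emph{admissible} at $y\ge0$ if either $e^{\ii\gamma}X(y)$ is not real, or it is real and $h(y)e^{\ii\gamma}X(y)<0$.
\end{df}

Put $\gamma_0=\arctan\frac12$. We use twice the following consequence of partitions of unity. Let $I$ be a compact interval, and suppose that an open subset of $I\times[0,\frac\pi2]$ has nonempty intervals as fibres over $I$. Then it contains the graph of a continuous function, whose values at the ends of $I$ can be prescribed within the fibres.

\subsection{Near the real axis}
By \eqref{eq:average}, \eqref{eq:Ev} and \eqref{eq:integrals},
\[
2h=\im(SX),\qquad S=\sum_{k\ge0}\tau_k\Omega_{2k},\qquad \tau_k=\frac{(4k+1)\lambda_k^2\,\beta_{2k}}{M+2k}.
\]
Note that $\tau_0=1/M$ and $|\tau_k|\le\frac{2}{\pi(k+1/4)}$. Let $L_1=\sqrt{1+0.42y^2}$ and $L_3=\sqrt{1+0.14y^2}$.

\begin{lem}\label{lem:tails}
For $y>0$ there are numbers $\Lambda_k$ with $\Lambda_0=\Lambda(z)$ and $\Lambda_k-\Lambda_{k+1}=\pi z\tau_k$, such that $|\Lambda_k|\le L_1$ for $k\ge1$ and $|\Lambda_k|\le L_3$ for $k\ge3$.
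\end{lem}

\begin{proof}
Take $\Lambda_k=\beta_{2k}\sum_{l\ge0}\frac{z\lambda_l}{l+z}\beta_{2k}(l)$. The difference formula follows from \eqref{eq:integrals} and
\[
\beta_j(z)\beta_j(l)-\beta_{j+1}(z)\beta_{j+1}(l)=\frac{(2j+1)(l+z)\beta_j(z)\beta_j(l)}{(j+\frac12+z)(j+\frac12+l)}.
\]
Separating the term $l=0$ gives $|\Lambda_k|^2\le1+(\Sigma_1^2+2\Sigma_2)y^2$, where $\Sigma_n=\sum_{l\ge1}\lambda_l|\beta_{2k}(l)|/l^n$. These sums decrease with $k$. By the Appendix, $\Sigma_1<0.504$ and $\Sigma_2<0.08$ for $k=1$, while $\Sigma_1<0.27$ and $\Sigma_2<0.032$ for $k=3$.
\end{proof}

\begin{prop}\label{prop:small}
There is a continuous function $\gamma$ on $[0,1]$ such that $\gamma(y)$ is admissible at $y$, with $\gamma(0)=\frac\pi2$ and $\gamma(1)=\gamma_0$.
\end{prop}

\begin{proof}
An angle is admissible if $\re(\ii e^{-\ii\gamma}S)>0$. This is an open condition whose fibres are intervals. If $\re(MS)>0$, it holds for $\gamma=\frac\pi2-\arg M$, which has the required values at $y=0$ and $y=1$. If $|\pi zS-\Lambda_0|<|\Lambda_0|$, it holds for $\gamma=\arg\Lambda_0$. We prove the first inequality in Cases 1--3, which include $y=0$ and $y=1$, and the second in Case 4. The notation is that of Corollary \ref{cor:twostep}. Note that $|s_k|\le1$ and $\eta_k\le2|M|/(4k-1)$.

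\emph{Case 1: $\frac23\le y\le1$.} Put $S_k=\pi z\sum_{l\ge k}\tau_ls_{k+1}\cdots s_l$ and $L=L_3\frac{11+2|M|}{11-2|M|}$. We have $S_k-\Lambda_k=s_{k+1}S_{k+1}-\Lambda_{k+1}$. Here $s_{k+1}$ is a convex combination of $1$ and a number of modulus at most $\eta_{k+1}$. For $k\ge2$ we have $L_3+\eta_{k+1}(L_3+L)\le L$, so downward induction gives $|S_k-\Lambda_k|\le L$ for $k\ge2$. One more step gives
\[
|S_1|\le\max\big(L_1+L,\ \pi y|\tau_1|+\eta_2(L_1+L)\big).
\]
The function $L_1+L$ is convex in $y$, and $\pi y/|M|$ is concave. At $y=\frac23$ we have $L_1+L<2.49$ and $\pi y/|M|>2.51$. At $y=1$ we have $L_1+L<2.805$ and $\pi y/|M|>2.809$. The second entry of the maximum is less than $1.46+0.32\cdot2.81<2.51$. So $|S_1|<\pi y/|M|$ on the whole interval, and $|MS-1|<1$.

In the remaining cases $y\le\frac23$, so $2|M|\le\frac53$. Then
\[
|s_k|\le1-(1-\eta_k)e_k\le\frac{\mu+2}{\mu+4k-1}.
\]
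Let $\Omega_k^+$ be the product of the first $k$ of these upper bounds. Telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{k>l}(4k-3)\Omega_k^+=(\mu+2)\Omega_l^+ .
\end{equation}

\emph{Case 2: $\mu\le48$.} For $\mu=48$, the first five terms of $\sum_{k\ge1}\Omega_k^+/(k+\frac14)$ add up to less than $1.64$. By \eqref{eq:telescope} the others add up to less than $0.18$. Hence $|MS-1|\le\frac5{3\pi}\cdot1.82<1$.

For $\mu\ge48$ we compare $S$ with $S^0=\sum_k\tau_k\Omega_k^0$, where $\Omega_k^0=\prod_{l\le k}(1-e_l)$. Replacing one factor at a time gives $|\Omega_{2k}-\Omega_k^0|\le\frac{2|M|k}{\mu}\Omega_{k-1}^+$. Since $0\le\Omega_k^+\le1$, equation \eqref{eq:telescope} shows that $t=\sum_{k\ge1}\Omega_k^+$ satisfies $2t^2-t\le\mu+2$. Thus $1+t\le0.904\sqrt\mu$, and
\begin{equation}\label{eq:perturb}
|S-S^0|\le\frac{4|M|}\pi\cdot\frac{0.904}{\sqrt\mu}.
\end{equation}
Put $w=2y|M|=y\sqrt{1+4y^2}$.

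\emph{Case 3: $\mu\ge48$ and $w\sqrt\mu\le2.9$.} For $k\ge1$, the number $M\tau_k$ has an argument of absolute value at most
\[
2y\Big(1+\sum_{l=1}^{2k-1}\frac2{2l+1}+\frac1{4k+1}\Big)\le3y(k+\tfrac14).
\]
As $\cos\phi\ge-|\phi|/2$, we get $\re(M\tau_k)\ge-\frac{3w}{2\pi}$. Also $\sum_{k\ge1}\Omega_k^0\le\sum_{k\ge1}e^{-2k^2/\mu}\le\sqrt{\pi\mu/8}$. With \eqref{eq:perturb} this gives $\re(MS)\ge1-0.3\cdot2.9-0.12>0$.

\emph{Case 4: $\mu\ge48$ and $w\sqrt\mu\ge2.9$.} Summation by parts gives
\[
\pi zS^0=\Lambda_0-\sum_{k\ge1}\Lambda_k(\Omega_{k-1}^0-\Omega_k^0).
\]
So by Lemma \ref{lem:tails} and \eqref{eq:perturb},
\[
|\pi zS-\Lambda_0|\le L_1+\min(0.261w,\ 0.624w^2).
\]
By \eqref{eq:Lambda}, the function
\[
\frac{|\Lambda_0|-L_1}{y^2}=\frac{2\sum_{n\ge1}(n^2+y^2)^{-1}-0.42}{|\Lambda_0|+L_1}
\]
decreases on $(0,\frac23]$. It exceeds $1.14$ at $y=0.4$ and $0.85$ at $y=\frac23$. On the other hand, $0.624w^2/y^2<1.03$ for $y\le0.4$, and $0.261w/y^2<0.84$ for $y\ge0.4$. Hence $|\pi zS-\Lambda_0|<|\Lambda_0|$.
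\end{proof}

\subsection{Away from the real axis}

\begin{prop}\label{prop:large}
For every $Y>1$ there is a continuous function $\gamma$ on $[1,Y]$ such that $\gamma(y)$ is admissible at $y$, with $\gamma(1)\le\gamma_0$.
\end{prop}

\begin{proof}
Suppose that $e^{\ii\gamma}X$ is real. By Corollary \ref{cor:identity} and Lemma \ref{lem:V1}, the number $-2\pi yh/(e^{\ii\gamma}X)$ is at least $\Phi+O(K^{-1/2})$, where
\begin{align*}
\Phi&=A\cos\gamma+B\sin\gamma-\Delta(\gamma)-V-\vartheta(V-\cos\gamma)-\frac{g_1}{8y}\big(\sin\gamma+\sqrt{2m}\big),\\
\Delta(\gamma)&=\sqrt{A'^2+\delta^2B'^2}-A'\cos\gamma-B'\sin\gamma .
\end{align*}
For fixed $K$, the function $\Phi$ is continuous in $(y,\gamma)$. For fixed $y$, it is a linear form in $(\cos\gamma,\sin\gamma)$ minus a nonnegative constant. So the set $\{\Phi>0.01\}$ is open and its fibres are intervals. It suffices to show, for all large $K$, that the fibres over $[1,Y]$ are nonempty and that the fibre over $1$ meets $[0,\gamma_0]$.

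In each case below we shall have $V\le\frac54$, and either $\gamma\le\frac\pi6$ or $y\ge4$. Since $\vartheta\le\frac{11}{64}g_1$ and $\sqrt{2m}\le m$, the last two terms of $\Phi$ then subtract at most $mg_1/5$. Thus
\[
\Phi\ge\ell(\gamma)-\Delta(\gamma)-V,\qquad \ell(\gamma):=A\cos\gamma+B\sin\gamma-\tfrac15mg_1 .
\]

We first bound $\ell$. Suppose that $y\ge y_-$ and $m\ge m_-$. By Lemma \ref{lem:positive}, the point $(mf_k,mg_k)$ lies in the region
\[
0\le y_-f\le kg,\qquad \frac k{y_-}f+g\ge\frac{m_-\lambda_k}{\nu+m_-}.
\]
Evaluating at its two vertices shows that, for $\gamma\le\frac\pi6$,
\begin{equation}\label{eq:ell}
\ell(\gamma)\ge\ell_0(\gamma;y_-,m_-):=\cos\gamma+\sum_{k=1}^8\frac{m_-\lambda_k}{\nu+m_-}\min\Big(\alpha_k,\ \frac{\alpha_ky_-^2+ky_-\sin\gamma}{k^2+y_-^2}\Big),
\end{equation}
where $\alpha_1=\cos\gamma-\frac15$ and $\alpha_k=\cos\gamma$ for $k\ge2$.

Next, let $\theta=\arg(A'+\ii B')$. Given $\gamma_*\in(0,\frac\pi6]$, the choice $\gamma=\min(\theta,\gamma_*)$ gives
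\begin{equation}\label{eq:choice}
\ell(\gamma)-\Delta(\gamma)\ge\min\big(\ell(0),\ \ell(\gamma_*)-\max(0,\delta-\sin\gamma_*)B'\big).
\end{equation}
Indeed, if $\theta\le\gamma_*$, then $\Delta(\theta)\le0$ and $\ell$ is concave. Otherwise $0\le A'\le B'\cot\gamma_*$. As $\Delta(\gamma_*)$ is convex in $A'$, it is enough to look at the two ends of this range.

\emph{Case 1: $b\le3a$.} Here $\delta\le\frac12$, and $V<1.16$ by Lemma \ref{lem:V1}. For $y_-=1$ and $m_-=2$, the values of $\ell_0$ at $0,\gamma_0,\frac\pi6$ exceed $1.22$, $1.26$, $1.25$. So $\gamma_*=\frac\pi6$ works for every $y\ge1$. At $y=1$ the choice $\gamma_*=\gamma_0$ also works, since $\delta-\sin\gamma_0<0.053$ and $B'\le\sum_{k\ge1}\lambda_k/k<1.39$ by \eqref{eq:fg}.

\emph{Case 2: $b\ge3a$ and $1\le y\le4$.} Now $m\ge3$, and we take $\gamma_*=\gamma_0$. The numbers $b_k=\frac{\nu\lambda_k}{k(\nu+5)}$, $k\ge1$, have sum less than $0.554$. By \eqref{eq:fg},
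\[
B'\le B_0(y):=0.554y-\sum_{k=1}^8\frac{b_ky^3}{k^2+y^2}.
\]
The function $B_0$ is increasing. For $y$ in a subinterval $[y_-,y_+]$ of $[1,4]$, put
\[
V_0=\tfrac{32}{35}\Big(1+\tfrac14\sqrt{y_+^2+\tfrac14}\Big)^{1/2}\big(\psi(y_-)+0.285\big).
\]
We have $\ell_0(0;1,3)>1.25$. With $\xi=a/b$, the bounds \eqref{eq:V2} and \eqref{eq:choice} show that $\ell(\gamma)-\Delta(\gamma)-V$ is at least
\[
\min\Big(1.25,\ \ell_0(\gamma_0;y_-,3)-\Big(\frac{1-\xi}{1+\xi}-\frac1{\sqrt5}\Big)B_0(y_+)\Big)-\frac{(1+\frac58\xi)V_0}{\sqrt{1-y_+\xi/4}} .
\]
This is concave in $\xi\in[0,\frac13]$. For each of the five intervals in the table of the Appendix, it exceeds $0.03$ at $\xi=0$ and at $\xi=\frac13$. In particular $V<\frac54$.

\emph{Case 3: $b\ge3a$ and $y\ge4$.} Let $T=A+2A'$. By \eqref{eq:fg} we have $B'\le\im\Lambda(\ii y)$ and $T\ge\sum_{k=0}^K\frac{y^2\lambda_k}{k^2+y^2}$. The last sum tends to $\re\Lambda(\ii y)$, uniformly on $[1,Y]$. So \eqref{eq:Lambda} gives $B'\le T$ for large $K$. Take $\gamma=\arg(A+A'+\ii B')$. Then
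\begin{align*}
\ell(\gamma)-\Delta(\gamma)+\tfrac15mg_1&\ge\sqrt{(A+A')^2+B'^2}-\sqrt{A'^2+B'^2}\\
&\ge\frac{AT}{\sqrt{(T-A')^2+T^2}+\sqrt{A'^2+T^2}}\ \ge\ (\sqrt2-1)A,
\end{align*}
because the denominator is convex in $A'\in[0,T]$. By \eqref{eq:fg}, $mg_k\ge\frac{48\lambda_k}{(k^2+16)(\nu+3)}$. The terms $k\le8$ already give $(\sqrt2-1)A-\frac15mg_1>0.69$, whereas $V\le0.67$ by Lemma \ref{lem:V2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $4\le a\le b$. The polynomial $X(y)$ has degree $N$ and negative leading coefficient, and $X(-y)=\pm\overline{X(y)}$. By Lemma \ref{lem:schur} its zeros lie in the open upper half-plane. So it has a continuous argument $\chi(y)$ that increases from $\pi-N\pi/2$ to $\pi$ as $y$ runs from $0$ to $\infty$.

Choose $Y>1$ with $\chi(Y)>0$. Define $\gamma$ on $[0,1]$ by Proposition \ref{prop:small}, and on $(1,Y]$ by Proposition \ref{prop:large}. The function $\chi+\gamma$ starts at $\pi-(N-1)\pi/2$ and ends at a positive value. It is continuous except for a possible \emph{downward} jump at $1$. Let $J=\lfloor(N-1)/2\rfloor$. Then there are points $0\le y_J<\dots<y_1$ with $\chi(y_j)+\gamma(y_j)=(1-j)\pi$.

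By admissibility, $(-1)^jh(y_j)>0$. Since $h(y)>0$ for large $y$, the polynomial $h$ has $J$ distinct positive zeros. It is even or odd of degree $N-1$, so all its zeros are real and simple.

If $a\le3$ and $a\le b$, the roots lie on $R$ by \cite[Lem.~4.6, Lem.~4.7, Thm.~4.9]{HKM}. Simplicity follows from the relations used there. Write $h_{a,b}$ for $h$. We have $h_{1,b}=c_b$, and consecutive $c_k$ interlace strictly. By \cite[Prop.~4.5]{HKM}, $h_{2,b}=yc_b-\frac12c_{b-1}$, so $c_b$ strictly interlaces $h_{2,b}$. By the same proposition, for $b\ge3$ the polynomial $h_{3,b}$ is a combination of $yh_{2,b}$, $-h_{2,b-1}$ and $-c_b$ with positive coefficients. As $h_{2,b-1}$ interlaces $h_{2,b}$ \cite[Lem.~4.8]{HKM}, it follows that $h_{2,b}$ strictly interlaces $h_{3,b}$.
\end{proof}

\section{Complete multipartite graphs -- Counterexamples}

For $r\ge3$ let $G_r=K_{2,\dots,2}$ have $r$ parts, and put $d=2r-1$. By \cite[Ex.~3.5]{HKM}, the polynomials of complete graphs satisfy
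\begin{equation}\label{eq:complete}
d^2H_{K_{d+1}}=(2d-1)(2x+1)H_{K_d}+(d-1)^2H_{K_{d-1}}
\end{equation}
for every integer $d\ge2$, with $H_{K_1}=1$ and $H_{K_2}=2x+1$.

\begin{lem}\label{lem:cocktail}
We have $H_{G_r}=H_{K_{2r}}-\frac r2(C_d-C_{d-2})$.
\end{lem}

\begin{proof}
By \cite[Prop.~3.5]{HJM}, every facet of $P_{G_r}$ is given by an inequality $\langle f,w\rangle\le1$ in which $f$ either has values in $\{0,1\}$, or has values $1,-1$ on one part and $0$ elsewhere. So $nP_{G_r}$ is obtained from
\[
nP_{K_{2r}}=\Big\{w:\sum w_i=0,\ \sum|w_i|\le2n\Big\}
\]
by imposing $|w_i-w_j|\le n$ for each part $\{i,j\}$. No point of $nP_{K_{2r}}$ violates two of these conditions.

Consider the lattice points of $nP_{K_{2r}}$ with $w_1-w_2>n$. They have $w_1>0>w_2$. Such a point is determined by $w'=(w_3,\dots,w_{2r})\in\mathbb Z^{d-1}$ and the integer $k=\frac12\sum|w_i|$. These are subject exactly to $k\le n$ and $2k-\|w'\|_1>n$. The generating function of these points with respect to $n$ is therefore
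\[
\frac{t\,u^{d-1}}{(1-t)(1-t^2)}=\frac{u^d-u^{d-2}}{4(1-t)}.
\]
There are $2r$ choices of a part together with an order on it.
\end{proof}

\begin{exm}\label{ex:ten}
Let $r=10$, and write $H_{G_{10}}(-\frac12+\ii y)=\ii^{19}h(y)$ with $h$ real. Lemma \ref{lem:cocktail} and the recurrences give, to the digits shown,
\[
h(\tfrac12)=-0.0306,\qquad h'(\tfrac12)=0.188,\qquad h''(\tfrac12)=-2.17 .
\]
So $h'^2-hh''<-0.03$ at $y=\frac12$. A real polynomial with only real zeros $y_j$ satisfies $h'^2-hh''=h^2\sum_j(y-y_j)^{-2}\ge0$. Hence $H_{G_{10}}$ has roots outside $R$, and \cite[Conj.~4.10]{HKM} is false.
\end{exm}

The roots do not even stay close to $R$.

\begin{thm}\label{thm:far}
For every $\eps>0$ and all sufficiently large $r$, the polynomial $H_{G_r}$ has a root of real part greater than $-\eps$.
\end{thm}

\begin{proof}
Fix a real number $x>-\frac12$ with $x\ne0$. The recurrence \eqref{eq:complete} has positive coefficients, and $d^{2x}$ satisfies it up to a factor $1+O(d^{-2})$. So $H_{K_{d+1}}(x)$ lies between two positive multiples of $d^{2x}$. By Darboux's method,
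\[
C_d(x)-C_{d-2}(x)=[w^d]\,\frac{(1+w)^{x+1}}{(1-w)^x}\sim\frac{2^{x+1}d^{x-1}}{\Gamma(x)}.
\]
Since $\Gamma(x)<0$ on $(-\frac12,0)$, Lemma \ref{lem:cocktail} gives
\[
\phi_r(x):=\frac{\log H_{G_r}(x)}{\log d}\longrightarrow\max(x,2x)\qquad(r\to\infty).
\]

Suppose that the claim fails for some $\eps<\frac12$ and infinitely many $r$. For these $r$, the function $\phi_r$ extends holomorphically to $\re x>-\eps$, with $\phi_r(0)=0$ and $\re\phi_r'>0$. So the $\phi_r'$ form a normal family. They are positive on the real axis and $\phi_r(1)$ is bounded, so no subsequence tends to infinity. Hence a subsequence of the $\phi_r$ converges to a holomorphic function. This is impossible, since $\max(x,2x)$ is not differentiable at $0$.
\end{proof}

We do not know whether the roots lie on $R$ for all complete tripartite graphs.

\section{Appendix}

We collect the evaluations used above.

\emph{Series.} The Taylor expansion and the special values of $\Lambda$ give
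\[
\sum_{l\ge1}\frac{\lambda_l}l=2\log2,\qquad \sum_{l\ge1}\frac{\lambda_l}{l^2}=\frac{\pi^2}6-2\log^22,\qquad \sum_{l\ge0}\frac{\lambda_l}{l+n+\frac12}=\pi\lambda_n,\qquad \sum_{l\ge0}\frac{\lambda_l}{l+n}=\frac1{n\lambda_n}.
\]
In Lemma \ref{lem:tails}, the number $\beta_2(l)=1+\frac2{l+1/2}-\frac6{l+3/2}$ is negative only for $l=1$, where it equals $-\frac1{15}$. So for $k=1$ partial fractions give
\begin{align*}
\Sigma_1&=2\log2-2\pi+\tfrac{16}3+\tfrac1{15}<0.504,\\
\Sigma_2&=\tfrac{\pi^2}6-2\log^22-\tfrac{32}3\log2+\tfrac{20}3\pi-\tfrac{128}9+\tfrac1{15}<0.08 .
\end{align*}
For $k=3$ we use $|\beta_6(l)|\le l/(l+36)$. This is checked directly for $l\le5$, and for $l\ge6$ it follows from $\frac{l-j-1/2}{l+j+1/2}\le\frac l{l+2j+1}$. Since $0.268<\sum_{l\ge1}\lambda_l/(l+36)<0.27$, we get $\Sigma_1<0.27$ and $\Sigma_2<(2\log2-0.268)/36<0.032$.

In Proposition \ref{prop:large},
\[
\sum_{k\ge1}b_k=\tfrac{10}9\big(\tfrac{35\pi}{128}-\tfrac29\big)-\tfrac29\log2<0.554 .
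\]
The function $B_0$ increases because $\sum_{k\le8}b_k<0.23$ and the derivative of $y^3/(k^2+y^2)$ is at most $\frac98$.

\emph{The function $\psi$.} With $W=1+4y^2\ge5$ we have
\[
\psi=\frac{\frac12\sqrt{W+3}+\frac1{16}(W-2)}{\sqrt{T_3}},\qquad T_3=\frac W2+\frac{W^2(W^2+8W+144)}{1152}.
\]
Take logarithmic derivatives with respect to $\log W$. That of the numerator is below $1$, and below $0.6$ for $W\le6$. That of the denominator is increasing, and exceeds $0.9$ at $W=5$ and $1$ at $W=6$. So $\psi$ decreases. Also $\psi(4)<0.061$.

\emph{Case 2 of Proposition \ref{prop:large}.} The second column is rounded down, and the later ones are rounded up.
\[
\begin{array}{c|c|c|c|c}
[y_-,y_+]&\ell_0(\gamma_0;y_-,3)&B_0(y_+)&\psi(y_-)&V_0\\\hline
{[1,\,1.2]}&1.31&0.61&0.604&0.94\\
{[1.2,\,1.5]}&1.38&0.74&0.515&0.87\\
{[1.5,\,2]}&1.46&0.95&0.401&0.78\\
{[2,\,3]}&1.55&1.33&0.259&0.66\\
{[3,\,4]}&1.68&1.68&0.115&0.52
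\end{array}
\]

\emph{Example \ref{ex:ten}.} Write $H_{K_{d+1}}(-\frac12+\ii y)=\ii^dk_d(y)$. Then
\[
d^2k_d=2y(2d-1)k_{d-1}-(d-1)^2k_{d-2},\qquad h=k_{19}-5(c_{19}+c_{17}).
\]
Differentiating the recurrences twice and running them at $y=\frac12$ gives these rounded values.
\[
\begin{array}{c|r|r|r}
&\text{value}&\text{first derivative}&\text{second derivative}\\\hline
k_{19}&0.07960&0.3791&-3.134\\
c_{19}&-0.15174&0.8811&5.282\\
c_{17}&0.17378&-0.8429&-5.474
\end{array}
\]

\end{document}
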